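\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb R}
\newcommand{\ente}{\mathbb Z}
\newcommand{\toro}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}

\begin{document}

\title[Lyapunov inequalities for powers of the Neumann Laplacian]
{Lyapunov inequalities at higher eigenvalues for real powers of the Neumann Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best $L^1$ Lyapunov constant at every higher eigenvalue
for the power $(-d^2/dx^2)^s$ of the Neumann Laplacian on an
interval, for all real $s\geq1$. The constant is an explicit series
and it is not attained. The case $s=1$ is a theorem of Ca\~nada and
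Villegas. The range of $s$ is optimal, since for each $s\in(1/2,1)$
the formula fails at all sufficiently high eigenvalues. For $s\geq1$
and $1<p\leq\infty$ we identify the best $L^p$ constant and show that
exactly one potential attains it. The lower bounds come from a sharp
inequality for equioscillating functions. This inequality also shows
that each eigenvalue is minimized, among equimeasurable weights, by a
periodic symmetric rearrangement.
\end{abstract}
\maketitle

\section{Introduction}

\noindent A Lyapunov inequality for the Neumann problem
\begin{equation}\label{second}
u''(x)+a(x)u(x)=0,\ x\in(0,L),\qquad u'(0)=u'(L)=0
\end{equation}
is a lower bound for the size of a potential $a$ which admits
nontrivial solutions. The classical one is $\int_0^La^+>4/L$, valid
when $a\not\equiv0$ and $\int_0^La\geq0$; see \cite{CMV} for its $L^p$
versions. Let $\lambda_n=n^2\pi^2/L^2$, $n\geq0$, be the Neumann
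eigenvalues, and write $c\prec d$ if $c\leq d$ a.e.\ and $c\not\equiv
d$. Ca\~nada and Villegas \cite[Theorem 2.1]{CV} proved that if
$n\geq1$, $\lambda_n\prec a$ and (\ref{second}) has a nontrivial
solution, then
\begin{equation}\label{CVineq}
\|a-\lambda_n\|_{L^1(0,L)}>\frac{2\pi n(n+1)}{L}\cot\frac{\pi n}{2(n+1)},
\end{equation}
and that this constant is the best one. This is the $L^1$ counterpart
of Dolph's nonresonance condition $\lambda_n\prec a\prec\lambda_{n+1}$
(\cite{Do}).

Second order equations are now well understood. Wei, Meng and Zhang
\cite{WMZ} studied the extremal values of the Dirichlet and Neumann
eigenvalues over $L^p$ and $L^1$ balls of potentials (see also the
survey \cite{YZ}). General separated boundary conditions are treated
in \cite{GQ}, and periodic ones in \cite{CV2}. Much earlier, the $n$-th
frequency of a string was minimized by Krein \cite{Kr} for a given
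mass, and by Schwarz \cite{Sc} among equimeasurable densities. What
makes the second order tractable is that a solution can be cut at the
zeros of $u$ or $u'$ into independent pieces.

For higher orders such a cut does not separate the problem. There are
sharp results for the least eigenvalue, such as the rearrangement
theorem of Cheng \cite{Ch} and the Lyapunov inequalities of
\cite{WTK}. For higher eigenvalues, the closest results that we know
are the exact values of Bernstein widths of periodic Sobolev classes
(\cite{BMN}, \cite{Fe}). The widths of these classes correspond to
bounds for the norm of $a$, rather than for its distance to an
eigenvalue. They are found by counting zeros, which requires the order
to be an integer.

Here we consider the problem
\begin{equation}\label{main}
A^su=a(x)u,\quad x\in(0,L),
\end{equation}
where $A$ is the operator $-d^2/dx^2$ with Neumann conditions and
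$A^s$ is its spectral power, whose eigenvalues are $\lambda_n^s$. If
$s$ is an integer, (\ref{main}) is the equation $(-1)^su^{(2s)}=au$
with $u'=u'''=\dots=u^{(2s-1)}=0$ at both ends. We prove that, for
every real $s\geq1$ and every $n\geq1$, if $\lambda_n^s\prec a$ and
(\ref{main}) has a nontrivial solution, then
\begin{equation}\label{new}
\|a-\lambda_n^s\|_{L^1(0,L)}>
\frac L2\Bigg(\sum_{j=1,3,5,\dots}
\frac1{\lambda_{j(n+1)}^s-\lambda_n^s}\Bigg)^{-1},
\end{equation}
and the constant is the best one. For $s=1$ this is (\ref{CVineq}).
For each $s\in(1/2,1)$ we show that (\ref{new}) is false when $n$ is
large. Thus (\ref{CVineq}) is the endpoint of the family. We also
identify the best constant in every $L^p$ and prove that the extremal
potential is unique. For $s=1$ we claim no novelty for the values of
these constants. For $s>1$ the results seem to be new, even for the
beam equation $s=2$.

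The proof uses no information on the zeros of solutions. Chebyshev's
alternation theorem, a standard tool in the theory of widths, replaces
a solution by an equioscillating function $u$. The main step is Lemma
\ref{calib}, which compares $u$ with a periodic solution $U=F(\cos x)$,
in the spirit of the Weierstrass theory of fields of extremals. We
write $u=F(v)$ and expand $F$ in Chebyshev polynomials. The energy of
$u$ then becomes a first order Lagrangian plus a remainder made of
second divided differences of $t^s$. For $s\leq2$ the remainder is
nonnegative, by the positivity behind Kraus's criterion for operator
convexity \cite{Ka}. For $s>2$ this positivity is lost, but the
Lagrangian compensates for the loss.

Section 2 contains the main theorem. In Section 3 we extend the
theorems of Krein and Schwarz to all $s\geq1$, obtain the optimal
nonresonance condition in terms of the distribution function of $a$,
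and apply it to nonlinear problems.

\section{Lyapunov inequalities at higher eigenvalues}

Let $s>1/2$ and let $u_k$ denote the coefficients of $u$ in the
orthonormal cosine basis of $L^2(0,L)$. Set
$$
\E(u,w)=\sum_{k\geq0}\lambda_k^su_kw_k,\qquad \E(u)=\E(u,u),\qquad
H=\{u\in L^2(0,L):\E(u)<\infty\}.
$$
The space $H$ is compactly embedded in $C[0,L]$. For $a\in L^1(0,L)$,
a solution of (\ref{main}) is a function $u\in H$ such that
$\E(u,w)=\int_0^Lauw$ for all $w\in H$. Fix $n\geq1$, put $N=n+1$ and
define
\begin{gather*}
\Lambda_n=\{a\in L^1(0,L):\lambda_n^s\prec a\text{ and (\ref{main})
has a nontrivial solution}\},\\
\beta_{p,n}=\inf_{a\in\Lambda_n}\|a-\lambda_n^s\|_{L^p(0,L)},\qquad
1\leq p\leq\infty.
\end{gather*}
Let $X$ be the closed subspace of $H$ spanned by the functions
$\cos(jN\pi x/L)$ with $j$ odd. Its elements are determined by their
values on $(0,L/2N)$.

\begin{theorem}\label{t1}
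$ $
\begin{enumerate}
\item If $s\geq1$, then
\begin{equation}\label{beta1}
\beta_{1,n}=\frac L2\Bigg(\sum_{j=1,3,5,\dots}
\frac1{\lambda_{jN}^s-\lambda_n^s}\Bigg)^{-1},
\end{equation}
and no element of $\Lambda_n$ attains this value.
\item If $s\geq1$, $1<p\leq\infty$ and $r=2p/(p-1)$ \textup{(}$r=2$ if
$p=\infty$\textup{)}, then
\begin{equation}\label{betap}
\beta_{p,n}=\min_{U\in X\setminus\{0\}}
\frac{\E(U)-\lambda_n^s\|U\|_2^2}{\|U\|_r^2}.
\end{equation}
The minimizer $U$ is unique up to a constant factor, and $\beta_{p,n}$
is attained at exactly one element of $\Lambda_n$, namely
$$
a=\lambda_n^s+\beta_{p,n}\big(|U|/\|U\|_r\big)^{r-2}.
$$
\item If $1/2<s<1$, then $\beta_{1,n}$ is strictly smaller than the
right-hand side of (\ref{beta1}) for all sufficiently large $n$.
\end{enumerate}
\end{theorem}

The proof is divided into several lemmas. The statement is invariant
under dilations, so in all the proofs we take
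$$
L=N\pi,\qquad\text{so that}\qquad \lambda_{jN}=j^2,\qquad
\lambda:=\lambda_n^s=(n/N)^{2s}<1.
$$
Functions on $(0,L)$ are identified with even functions on the circle
$\toro=\real/2L\ente$. An integral without limits stands for
$\frac12\int_{-L}^L dx$. Norms, scalar products and the form
$\E(u)=\|A^{s/2}u\|_2^2$ on $H^s(\toro)$ refer to this measure, so
they keep their meaning for even functions. Unless otherwise stated,
$s\geq1$ and the indices $j,l$ run over the positive odd integers.

We call a real function $u\in C(\toro)\setminus\{0\}$ \emph{alternating}
if it takes the values $\|u\|_\infty$ and $-\|u\|_\infty$ alternately
at $2N$ cyclically ordered points. Every nonzero $U\in X$ is
alternating, because $U(x+\pi)=-U(x)$. Let $\T$ be the space of real
trigonometric polynomials with frequencies $k/N$, $|k|\leq n$.
Chebyshev's theorem (see \cite[Chapter 3]{Che}) says that each $u\in
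C(\toro)\setminus\T$ has a unique best uniform approximation
$\tau\in\T$, and that $\tau$ is characterized by $u-\tau$ being
alternating.

\begin{lemma}\label{alt}
If $a\in\Lambda_n$, there is an alternating $w\in H$ with
$\E(w)\leq\int aw^2$.
\end{lemma}

\begin{proof}
Let $u$ be a nontrivial solution. A nonzero $\tau\in\T$ has finitely
many zeros, so $\E(\tau)\leq\lambda\int\tau^2<\int a\tau^2$. Hence
$u\notin\T$. The best approximation $\tau$ of $u$ is even, by
uniqueness. The function $w=u-\tau$ is alternating, and the equation
gives $\E(w)-\int aw^2=\E(\tau)-\int a\tau^2\leq0$.
\end{proof}

Let $v\in H^1(\toro)$ be alternating, with $\|v\|_\infty=1$. It takes
each value in $(-1,1)$ at least $2N$ times. Therefore
\begin{equation}\label{cross}
\int h(v)|v'|\geq N\int_{-1}^1h(y)\,dy\qquad\text{for every Borel
function }h\geq0.
\end{equation}
With the Chebyshev polynomials $T_j(\cos\theta)=\cos j\theta$, define
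$$
D(v)=\int(v'^2-v^2),\qquad \rho_j=-\big(T_j(v)\big)''-j^2T_j(v).
$$
These quantities vanish for $v=\cos x$. The next lemma shows that
$D(v)$ and $\rho_1$ control all the others.

\begin{lemma}\label{cheb}
Let $v\in H^1(\toro)$ be alternating, with $\|v\|_\infty=1$.
\begin{enumerate}
\item $D(v)\geq0$, with equality only if $v$ is a translate of $\cos
x$.
\item If $v$ is smooth and $\{|v|=1\}$ is finite, then
$$
\|\rho_j\|_2\leq2j^2R,\qquad\text{where}\quad
R=\Big(\|\rho_1\|_2^2+\tfrac23D(v)\Big)^{1/2}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{cross}), $2\int\sqrt{1-v^2}\,|v'|\geq N\pi=\int1$. Hence
$$
D(v)\geq\int\big(|v'|-\sqrt{1-v^2}\big)^2.
$$
If $D(v)=0$, then $|v'|=\sqrt{1-v^2}$ a.e. Each of the $2N$ passages
between $1$ and $-1$ then has length at least $\pi$, with equality
only for an arc of cosine. The length of $\toro$ is $2N\pi$, and (1)
follows.

For (2), on the set $\{|v|<1\}$ put
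$$
\psi=\arccos v,\quad \gamma=|\psi'|,\quad z=\psi''\sin\psi,\quad
C=\cos^2\psi,\quad S=\sin^2\psi.
$$
Since $1\pm v\geq0$, we have $v'^2\leq2\|v''\|_\infty(1\pm v)$, so
$\gamma$ is bounded. Differentiation of $\cos j\psi$ gives
$\rho_j=j^2(\gamma^2-1)\cos j\psi+j\psi''\sin j\psi$. From $|\sin
j\psi|\leq j\sin\psi$ we obtain
\begin{equation}\label{rhoj}
\rho_j^2\leq j^4\big(|\gamma^2-1|+|z|\big)^2\leq
4j^4\Big(z^2+\tfrac13(\gamma^2-1)^2\Big).
\end{equation}
On the other hand,
$$
\rho_1^2=z^2+C(\gamma^2-1)^2+\big(\tfrac13\psi'^3-\psi'\big)'\sin2\psi.
$$
We integrate the last term by parts on each component of $\{|v|<1\}$.
The boundary terms vanish, since $\gamma$ is bounded and
$\sin2\psi\to0$. This gives
$$
\|\rho_1\|_2^2=\int\Big[z^2+C\big(\tfrac13\gamma^4+1\big)
+S\big(\tfrac23\gamma^4-2\gamma^2\big)\Big].
$$
Adding $\frac23D(v)=\frac23\int(S\gamma^2-C)$ and using $C+S=1$, we
find
$$
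R^2=\int\Big[z^2+\tfrac13(1+S)(\gamma^2-1)^2+\tfrac23C(\gamma-1)^2\Big]
+\tfrac23\int(2\gamma C-1).
$$
The last integral is nonnegative, by (\ref{cross}) with
$h(y)=y^2/\sqrt{1-y^2}$. Now (2) follows from (\ref{rhoj}).
\end{proof}

We write $f[x,y]$ and $f[x,y,t]$ for divided differences. Recall the
Hermite--Genocchi formula: $f[x,y,t]$ is the mean value of $\frac12
f''(\xi_1x+\xi_2y+\xi_3t)$ over the simplex $\xi_i\geq0$,
$\xi_1+\xi_2+\xi_3=1$. Put $\sigma(t)=t^s$. For $s\geq2$ and $t\geq0$
let
\begin{equation}\label{defm}
m(t)=\sigma[1,1,t]=\frac{t^s-1-s(t-1)}{(t-1)^2}
=s(s-1)\int_0^1(1-\xi)(1-\xi+\xi t)^{s-2}d\xi,
\end{equation}
and let $\kappa=1/m$ and $\omega(t)=(t-1)m(t)$. It is clear from
(\ref{defm}) that
\begin{equation}\label{easy}
m(t)\geq m(0)=s-1,\qquad 0\leq\omega(x)\leq\frac{x^s}{x-1}\quad(x>1).
\end{equation}

\begin{lemma}\label{dd}
Let $s\geq2$, $t\geq0$ and $x,y\geq1$. Then:
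\begin{enumerate}
\item $\sigma[x,y,t]=\kappa(t)\,\sigma[1,x,t]\,\sigma[1,y,t]
-\omega(x)\omega(y)\,\kappa[x,y,t]$.
\item $0\leq\kappa(t)\,\sigma[1,x,t]\leq x^{s-2}$.
\item $|\kappa[x,y,t]|\leq(s-1)/(xy)$ if $x,y\geq9$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity we may assume that $x,y,t$ are distinct. The function
$\varphi=(\omega-\omega(x))(\omega-\omega(y))\kappa$ vanishes at $x$
and $y$, so $\varphi[x,y,t]=\omega[x,t]\,\omega[y,t]\,\kappa(t)$. Also,
$\omega[x,t]=\sigma[1,x,t]$, and $\varphi$ differs from
$\sigma+\omega(x)\omega(y)\kappa$ by an affine function. This proves
(1). Part (2) follows from the Hermite--Genocchi formula and the
inequality $\xi_1+\xi_2x+\xi_3t\leq x(\xi_1+\xi_2+\xi_3t)$.

For (3) we shall use the identity
\begin{equation}\label{split}
\kappa[x,y,t]=\frac{\kappa(t)}{(x-t)(y-t)}+k_t[x,y],\qquad
k_t(z)=\frac{\kappa(z)}{z-t}.
\end{equation}
If $t\leq1$, then $k_t$ decreases on $(1,\infty)$, so $k_t[x,y]\leq0$.

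Suppose $2\leq s\leq3$. On $(0,\infty)$ the functions $1/m$, $m'$ and
$-m''$ are nonnegative and nonincreasing. So is
$\kappa''=2m'^2/m^3-m''/m^2$, and consequently
$$
0\leq\kappa[x,y,t]\leq\kappa[x,y,0]\leq\frac{\kappa(0)}{xy}\leq\frac{s-1}{xy}.
$$

Suppose $s\geq3$. From (\ref{defm}) we have $0\leq zm'(z)\leq(s-2)m(z)$
and $0\leq z^2m''(z)\leq(s-2)^2m(z)$. If $t\leq1<z$, then
$$
|k_t'(z)|\leq\frac{(s-1)\kappa(z)}{(z-t)^2}\leq\frac1{(z-t)^2}.
$$
Thus for $t\leq1$ the two terms in (\ref{split}) have opposite signs,
and each has modulus at most $1/((x-t)(y-t))\leq81/(64xy)$. This gives
(3) in that case. Finally, for $z\geq1$ we have $(1-\xi+\xi
z)^{s-2}\geq\xi z$, whence $m(z)\geq s(s-1)z/6$ and
$$
|\kappa''(z)|\leq\frac{2(s-2)^2\kappa(z)}{z^2}
\leq\frac{6(s-2)^2}{s(s-1)}\cdot\frac2{z^3}\leq(s-1)\frac2{z^3}.
$$
The last step is obvious for $s\geq6$. For $s\leq6$ it follows from
$(s-1)^2\geq4(s-2)$ and $4s\geq6(s-2)$. Comparison with the function
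$1/z$ gives $|\kappa[x,y,t]|\leq(s-1)/(xyt)$ for $t\geq1$.
\end{proof}

The two preceding lemmas give a lower bound for the remainder
mentioned in the introduction.

\begin{lemma}\label{rem}
Let $v$ be as in Lemma \ref{cheb}(2). Let $(U_j)$ be a rapidly
decreasing real sequence with $U_1=1$ and $|U_j|\leq j^{-2s}$. Then
$$
\R(v):=\sum_{j,l}U_jU_l\,\big\langle\rho_j,\sigma[j^2,l^2,A]\rho_l\big\rangle
\geq-\tfrac23(s-1)D(v).
$$
\end{lemma}

\begin{proof}
Every Sobolev norm of $\rho_j$ grows at most polynomially in $j$, so
the series converges absolutely. If $s=1$, then $\R(v)=0$. If $1<s<2$,
then $t^s=c\int_0^\infty t^2(t+\xi)^{-1}\xi^{s-2}d\xi$ with $c>0$.
Hence
$$
\sigma[x,y,t]=c\int_0^\infty\frac{\xi^s\,d\xi}{(x+\xi)(y+\xi)(t+\xi)}.
$$
For each $t\geq0$ this kernel is positive semidefinite in $(x,y)$, so
$\R(v)\geq0$.

Let $s\geq2$ and put
$\zeta=\sum_{j\geq3}U_j\,\kappa(A)\sigma[1,j^2,A]\rho_j$. Since
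$\omega(1)=0$, Lemma \ref{dd}(1) gives
$$
\R(v)=\|m(A)^{1/2}(\rho_1+\zeta)\|_2^2-\sum_{j,l\geq3}
U_jU_l\,\omega(j^2)\omega(l^2)\big\langle\rho_j,\kappa[j^2,l^2,A]\rho_l\big\rangle.
$$
Note that $\sum_{j\geq3}(j^2-1)^{-1}=1/4$. By Lemmas \ref{cheb}(2) and
\ref{dd}(2), $\|\zeta\|_2\leq2R\sum_{j\geq3}j^{-2}\leq R/2$. By
(\ref{easy}) and Lemma \ref{dd}(3), the modulus of the double sum is
at most
$$
(s-1)\Big(\sum_{j\geq3}\frac{2R}{j^2-1}\Big)^2=(s-1)\frac{R^2}4.
$$
Since $m\geq s-1$, it follows that
$$
\R(v)+\tfrac23(s-1)D(v)\geq
(s-1)\Big(\|\rho_1+\zeta\|_2^2+\tfrac23D(v)-\tfrac14R^2\Big).
$$
By the triangle inequality in $L^2\times\real$,
$\big(\|\rho_1+\zeta\|_2^2+\frac23D(v)\big)^{1/2}\geq R-\|\zeta\|_2\geq
R/2$. So the right-hand side is nonnegative.
\end{proof}

We turn to the periodic solutions which serve for comparison. A
\emph{profile} is a function $0\leq b\in L^1(\toro)\setminus\{0\}$
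which is even, has period $L/N=\pi$ and is nonincreasing on
$(0,L/2N)$. Define $\nu(b)\in(0,\infty)$ by
$$
\frac1{\nu(b)}=\sup\Big\{\int bU^2:\ U\in X,\ \E(U)\leq1\Big\}.
$$
Since $\E(U)$ controls $\|U\|_\infty^2$ on $X$, the number $\nu(b)$
depends continuously on $b\in L^1$. The next proof uses positivity
properties of the heat semigroup on antiperiodic functions; compare
\cite{CJ}, where powers smaller than one are considered.

\begin{lemma}\label{ground}
Let $b$ be a smooth profile with $\nu(b)=1$. There is a smooth
function $U=\sum_jU_j\cos jx$ such that $A^sU=bU$, $U_1=1$ and
$|U_j|\leq j^{-2s}$. Moreover, the functions
$$
F=\sum_jU_jT_j,\qquad P=\sum_{j,l}U_jU_l\,\sigma[j^2,l^2]\,T_j'T_l'
$$
satisfy $F'\geq c_0$ and $P\geq P_0$ on $[-1,1]$, where the constants
$c_0>0$ and $P_0>\frac23(s-1)$ depend only on $s$.
\end{lemma}

\begin{proof}
Let $X_0$ be the closure of $X$ in $L^2$. Let $K$ be the closed convex
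cone of the elements of $X_0$ which are nonincreasing on $(0,\pi)$,
that is, nonnegative and nonincreasing on $(0,\pi/2)$. On $X_0$ the
semigroup $e^{-\xi A}$ preserves nonnegativity on $(0,\pi/2)$, by the
maximum principle. It also preserves $K$, by the maximum principle for
the derivative on $(0,\pi)$. The same two properties hold for
$$
A^{-s}=\frac1{\Gamma(s)}\int_0^\infty\xi^{s-1}e^{-\xi A}d\xi
\qquad\text{and}\qquad M=b^{1/2}A^{-s}b^{1/2}.
$$
The operator $M$ is compact and positive semidefinite on $X_0$, with
norm $1/\nu(b)=1$. As it preserves nonnegativity, it has an
eigenfunction for the eigenvalue $1$ which is nonnegative on
$(0,\pi/2)$, and so is not orthogonal to $\cos x$. Hence $M^k\cos x$
converges to some $\phi\in K\setminus\{0\}$ with $M\phi=\phi$. Put
$g=b^{1/2}\phi\in K\setminus\{0\}$ and $U=A^{-s}g$. Then $A^sU=g=bU$,
and $U$ is smooth by iteration of this equation.

The coefficients of $g$ are
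$g_j=j^{2s}U_j=\frac2{\pi j}\int_0^\pi(-g')\sin j\theta\,d\theta$. Thus
$|g_j|\leq g_1$, and we may normalize $g_1=1$. For $\xi>0$ let
$h_\xi=\sum_jg_je^{-\xi j^2}T_j'$. On $(0,\pi)$ we have
$h_\xi(\cos\theta)\sin\theta=-(e^{-\xi A}g)'(\theta)$, so $h_\xi\geq0$
on $[-1,1]$. Since $|T_j'|\leq j^2$ there, for $\xi\geq1/2$ we also
have
$$
h_\xi\geq e^{-\xi}\Big(1-\sum_{j\geq3}j^2e^{-(j^2-1)/2}\Big)\geq\tfrac56e^{-\xi},
$$
because the sum is $9e^{-4}+25e^{-12}+\dots<0.166$. The bound for
$F'=\Gamma(s)^{-1}\int_0^\infty\xi^{s-1}h_\xi\,d\xi$ follows. Finally,
$$
\frac{\sigma[x,y]}{x^sy^s}=\frac{y^{-s}-x^{-s}}{x-y}
=\frac1{\Gamma(s)}\int_0^\infty\!\!\int_0^\infty
(\xi+\eta)^{s-1}e^{-\xi x-\eta y}\,d\xi\,d\eta.
$$
Keeping only the region $\xi,\eta\geq1/2$, we obtain
\begin{align*}
P&=\frac1{\Gamma(s)}\int_0^\infty\!\!\int_0^\infty
(\xi+\eta)^{s-1}h_\xi h_\eta\,d\xi\,d\eta\\
&\geq\frac{25}{36\,\Gamma(s)}\int_1^\infty(t-1)t^{s-1}e^{-t}dt=:P_0.
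\end{align*}
The last integral exceeds the one over $(0,\infty)$, which equals
$(s-1)\Gamma(s)$. So $P_0>\frac{25}{36}(s-1)\geq\frac23(s-1)$.
\end{proof}

We can now prove the main inequality.

\begin{lemma}\label{calib}
Let $b$ be any profile with $\nu(b)=1$. There is $U\in X\cap C^1$, with
$A^sU=bU$ and $U'<0$ on $(0,\pi)$, which has the following property.
Define $\Psi$ on $[0,U(0)^2]$ by
\begin{equation}\label{Psi}
\Psi\big(U(\theta)^2\big)=\int_{\pi/2}^\theta b\,(U^2)'\,dx,\qquad
0\leq\theta\leq\pi.
\end{equation}
Then every alternating $u\in H^s(\toro)$ with $\|u\|_\infty=U(0)$
satisfies
\begin{equation}\label{key}
\E(u)-\int\Psi(u^2)\geq\E(U)-\int\Psi(U^2),
\end{equation}
with equality only if $u$ is a translate of $U$.
\end{lemma}

\begin{proof}
The definition (\ref{Psi}) is consistent, because $b$ and $U^2$ are
symmetric about $\pi/2$.

Assume first that $b$ is smooth and that $u$ is a trigonometric
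polynomial. Take $U,F,P$ from Lemma \ref{ground}. Then $U=F(\cos x)$,
and $F$ is a smooth odd diffeomorphism of $[-1,1]$ onto $[-U(0),U(0)]$.
The function $v=F^{-1}(u)$ satisfies the hypotheses of Lemma
\ref{cheb}(2), and $u=\sum_jU_jT_j(v)$. Newton's interpolation formula
reads
$$
t^s=\alpha_{jl}+\sigma[j^2,l^2]\,t+(t-j^2)(t-l^2)\,\sigma[j^2,l^2,t],
$$
where $\alpha_{jl}=j^{2s}-j^2\sigma[j^2,l^2]=l^{2s}-l^2\sigma[j^2,l^2]$.
We apply it with $t=A$ to each term of $\E(u)=\sum_{j,l}U_jU_l\langle
T_j(v),A^sT_l(v)\rangle$. With $B=\sum_{j,l}U_jU_l\alpha_{jl}T_jT_l$,
this gives
$$
\E(u)=\int\big[P(v)v'^2+B(v)\big]+\R(v).
$$
Write $e_j=\cos j\theta$. Then
$P(\cos\theta)\sin^2\theta=\sum_{j,l}U_jU_l\sigma[j^2,l^2]e_j'e_l'$,
and therefore
\begin{align*}
\frac d{d\theta}\big[B(\cos\theta)-P(\cos\theta)\sin^2\theta\big]
&=\sum_{j,l}U_jU_l\big(j^{2s}e_je_l'+l^{2s}e_j'e_l\big)\\
&=2U'A^sU=b\,(U^2)'.
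\end{align*}
Hence $B(y)-(1-y^2)P(y)-\Psi(F(y)^2)$ is constant on $[-1,1]$. So, for
a constant $C_0$ independent of $u$,
\begin{equation}\label{identity}
\E(u)-\int\Psi(u^2)=\int P(v)(v'^2+1-v^2)+\R(v)+C_0.
\end{equation}
Since $P\geq P_0$, (\ref{cross}) yields
\begin{align*}
\int P(v)(v'^2+1-v^2)&\geq2\int(P(v)-P_0)\sqrt{1-v^2}\,|v'|
+P_0\big(D(v)+N\pi\big)\\
&\geq2N\int_{-1}^1P(y)\sqrt{1-y^2}\,dy+P_0D(v).
\end{align*}
Identity (\ref{identity}) also holds for $u=U$, $v=\cos x$. In that
case the last two inequalities are equalities and $D(v)=\R(v)=0$. By
Lemma \ref{rem} we conclude that
\begin{equation}\label{deficit}
\E(u)-\int\Psi(u^2)\geq\E(U)-\int\Psi(U^2)+c_1D(v),
\end{equation}
where $c_1=P_0-\frac23(s-1)>0$ depends only on $s$.

In the general case, choose smooth profiles $b_k\to b$ in $L^1$ with
$\nu(b_k)=1$, for instance suitable multiples of $e^{-A/k}b$. Let
$U^{(k)}$ and $\Psi_k$ be the corresponding functions. Since
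$|U^{(k)}_j|\leq j^{-2s}$, a subsequence of $U^{(k)}$ converges
uniformly to a function $U$. The convergence holds in $C^1$: for $s>1$
by the same bound, and for $s=1$ by the equation. Thus $U\in X$,
$A^sU=bU$ and $-U'(\theta)\geq c_0\sin\theta$ on $[0,\pi]$. Moreover,
$\E(U^{(k)})=\int b_k(U^{(k)})^2\to\E(U)$, and the right-hand sides of
(\ref{Psi}) converge uniformly on $[0,\pi]$.

Given $u$, subtract from each of its Fourier partial sums the best
uniform approximation of that sum in $\T$. These approximations tend
to zero, because zero is the unique best approximation of $u$. After
multiplication by constants tending to $1$, we obtain alternating
trigonometric polynomials $u^{(k)}\to u$ in $H^s(\toro)$ with
$\|u^{(k)}\|_\infty=U^{(k)}(0)$. Define
$\psi_k,\psi:\toro\to[0,\pi]$ by $u^{(k)}=U^{(k)}(\psi_k)$ and
$u=U(\psi)$. Then $\psi_k\to\psi$ uniformly, and hence
$\Psi_k((u^{(k)})^2)\to\Psi(u^2)$ uniformly. Passing to the limit in
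(\ref{deficit}) gives (\ref{key}).

If equality holds in (\ref{key}), then $D(\cos\psi_k)\to0$. So
$\cos\psi_k$ converges weakly in $H^1$ to the alternating function
$\cos\psi$, and $D(\cos\psi)\leq0$. By Lemma \ref{cheb}(1),
$\cos\psi=\cos(x-x_0)$ for some $x_0$, that is, $u=U(\cdot-x_0)$.
\end{proof}

For $0\leq a\in L^1(\toro)\setminus\{0\}$, let $a^\#$ denote the
profile which is equimeasurable with $a$.

\begin{lemma}\label{rearr}
Let $0\leq a\in L^1(\toro)\setminus\{0\}$ and let $u\in H^s(\toro)$ be
alternating. Then
$$
\E(u)\geq\nu(a^\#)\int au^2.
$$
If $u$ is even and equality holds, then $a=a^\#$ a.e.
\end{lemma}

\begin{proof}
By homogeneity we may assume that $\nu(a^\#)=1$ and
$\|u\|_\infty=U(0)$, where $U$ and $\Psi$ are given by Lemma
\ref{calib} for $b=a^\#$. We have $\Psi'(U^2)=b$ a.e., and both $U^2$
and $b$ are nonincreasing on $(0,\pi/2)$. So $\Psi$ is convex. The
function $\Psi^*(t)=\max\{ty-\Psi(y):0\leq y\leq U(0)^2\}$ is Lipschitz,
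and
$$
au^2\leq\Psi(u^2)+\Psi^*(a),\qquad bU^2=\Psi(U^2)+\Psi^*(b)\quad\text{a.e.}
$$
Since $\int\Psi^*(a)=\int\Psi^*(b)$ and $\int bU^2=\E(U)$, (\ref{key})
gives
$$
\int au^2\leq\int\Psi(u^2)+\E(U)-\int\Psi(U^2)\leq\E(u).
$$
In case of equality $u=U(\cdot-x_0)$. If $u$ is even, so is its
harmonic $\cos(x-x_0)$. Then $x_0\in\pi\ente$, $u=\pm U$ and $\int
aU^2=\int a^\#U^2$. The level sets of $U^2$ are null, so among the
sets of a given measure only a superlevel set of $U^2$ maximizes the
integral of $U^2$. By the layer cake formula, $\{a>t\}=\{a^\#>t\}$ up
to a null set for a.e.\ $t>0$.
\end{proof}

The last lemma provides upper bounds by means of point masses.

\begin{lemma}\label{masses}
Let $s>1/2$, let $J$ be either $\ente$ or $2\ente+1$, and let
$\Sigma_J=\sum_{k\in J}(|k|^{2s}-\lambda)^{-1}$. If $\Sigma_J>0$, then
$\beta_{1,n}\leq L/\Sigma_J$.
\end{lemma}

\begin{proof}
The function $V=\sum_{k\in J}(|k|^{2s}-\lambda)^{-1}e^{ikx}$ belongs to
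$H\setminus\T$, and $V(0)=\Sigma_J$. By Poisson's formula,
$(A^s-\lambda)V=V\mu$ on $\toro$, where
$$
\mu=\frac{2\pi}{\Sigma_J}\sum_{k=0}^{N-1}\delta_{2k\pi}\ \text{ if }J=\ente,
\qquad
\mu=\frac{\pi}{\Sigma_J}\sum_{k=0}^{2N-1}\delta_{k\pi}\ \text{ if }J=2\ente+1.
$$
In both cases $\frac12\mu(\toro)=L/\Sigma_J$. As in Lemma \ref{alt},
the form $\E(w)-\lambda\int w^2-\frac12\int_\toro w^2d\mu$ is
nonpositive on $Y=(\T\cap H)\oplus\real V$, a space of dimension $n+2$.

Given $\varepsilon>0$, let $q$ be $\varepsilon$ plus a nonnegative even
mollification of $\mu$. If the mollification is fine enough, the form
$\E(w)-\int(\lambda+q)w^2$ is negative definite on $Y$. The $(n+2)$-th
eigenvalue of $A^s-\lambda-tq$ on even functions is then positive for
$t=0$ and negative for $t=1$. It vanishes for some $t\in(0,1)$, and
$\lambda+tq\in\Lambda_n$. Hence
$\beta_{1,n}\leq\|q\|_1=L/\Sigma_J+\varepsilon L$.
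\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $s\geq1$ and $Q(U)=\E(U)-\lambda\int U^2$. Denote by $S_p$ the
infimum of $Q(U)/\|U\|_r^2$ on $X\setminus\{0\}$, where $r=\infty$ if
$p=1$. On $X$ we have $Q(U)=\frac L2\sum_j(j^{2s}-\lambda)U_j^2$. So
$S_p$ is positive, and it is attained by compactness of the embedding.
The Cauchy--Schwarz inequality shows that $S_1=L/\Sigma_{2\ente+1}$,
which is the right-hand side of (\ref{beta1}).

Let $a\in\Lambda_n$. Lemmas \ref{alt} and \ref{rearr} give
\begin{equation}\label{nu1}
\nu(a^\#)\leq1.
\end{equation}
Take $U$ from Lemma \ref{calib} for $b=\nu(a^\#)a^\#$. Then
\begin{equation}\label{chain}
S_p\|U\|_r^2\leq Q(U)\leq\int(a^\#-\lambda)U^2\leq\|a-\lambda\|_p\|U\|_r^2.
\end{equation}
Thus $\beta_{p,n}\geq S_p$ for $1\leq p\leq\infty$. If $p=1$ the last
inequality is strict, since $|U|<\|U\|_\infty$ a.e. Together with Lemma
\ref{masses} for $J=2\ente+1$, this proves (1).

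Let $p>1$, let $W$ be any minimizer for $S_p$, and put
$q=S_p(|W|/\|W\|_r)^{r-2}$. Then $\|q\|_p=S_p$. The Euler--Lagrange
equation $A^sW=(\lambda+q)W$ holds against test functions in $X$. Both
sides are even and change sign under translation by $\pi$, so it holds
against all of $H$. Hence $\lambda+q\in\Lambda_n$ and $\beta_{p,n}=S_p$.

Suppose now that $a\in\Lambda_n$ attains $\beta_{p,n}$. Then equality
holds throughout (\ref{chain}), so $\nu(a^\#)=1$. The function of Lemma
\ref{alt} therefore gives equality in Lemma \ref{rearr}, and $a=a^\#$.
Equality in H\"older's inequality gives
$$
a=\lambda+c|U|^{r-2},\qquad c=S_p\|U\|_r^{2-r}.
$$
It remains to see that every minimizer $W$ is a multiple of $U$. For
$p=\infty$ both are multiples of $\cos x$. For $p<\infty$ we have
$\Psi(y)=\lambda y+\frac{2c}ry^{r/2}$. Normalize $\|W\|_\infty=U(0)$.
Since $W$ is alternating, (\ref{key}) applies and reads
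$$
\varphi(\|W\|_r)\geq\varphi(\|U\|_r),\qquad\text{where}\quad
\varphi(t)=S_pt^2-\tfrac{2c}rt^r.
$$
But $\varphi$ attains its maximum over $(0,\infty)$ at $t=\|U\|_r$. So
equality holds in (\ref{key}), and $W$ is an even translate of $U$,
that is, $W=\pm U$. This proves (2).

Finally let $1/2<s<1$. As $n\to\infty$ we have $\lambda\to1$ and
$$
\Sigma_\ente-\Sigma_{2\ente+1}\longrightarrow
-1+2\sum_{k\geq1}\frac1{(2k)^{2s}-1}>-1+2\sum_{k\geq1}\frac1{4k^2-1}=0.
$$
For large $n$, Lemma \ref{masses} gives $\beta_{1,n}\leq
L/\Sigma_\ente<L/\Sigma_{2\ente+1}$. This proves (3).
\end{proof}

\begin{remark}
Put $\theta_n=\pi n/(2(n+1))$. The identity
$\sum_{j}(j^2-z^2)^{-1}=\frac\pi{4z}\tan\frac{\pi z}2$ turns
(\ref{beta1}) for $s=1$ into the constant $2\pi
n(n+1)L^{-1}\cot\theta_n$ of \cite{CV}. For the beam equation
$u^{(4)}=au$, with $u'=u'''=0$ at both ends, it gives
$$
\beta_{1,n}=\frac{4\pi^3n^3(n+1)}{L^3(\tan\theta_n-\tanh\theta_n)}.
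$$
\end{remark}

\begin{remark}
For $s\geq1$ the value $\beta_{1,n}$ is approached by equal point
masses on $\toro$ with spacing $L/(n+1)$. For $1/2<s<1$ and large $n$,
half as many masses do better. We do not determine $\beta_{1,n}$ in
that range.
\end{remark}

\section{Lyapunov inequalities and rearrangements}

Inequality (\ref{nu1}) involves the whole distribution function of
$a$, and it contains all the $L^p$ bounds of Theorem \ref{t1}. We now
show that it is sharp, and that it has a version without the
hypothesis $\lambda_n^s\prec a$. For $0\leq a\in
L^1(0,L)\setminus\{0\}$, let $0=\mu_0(a)<\mu_1(a)\leq\mu_2(a)\leq\dots$
be the eigenvalues of $A^su=\mu au$, repeated according to
multiplicity. Lemmas \ref{cheb}--\ref{rearr} hold, with the same
proofs, for every $N\geq1$. Recall that $a^\#$ and $\nu$ depend on $N$.

In place of Chebyshev's theorem we use the zigzag theorem of
Chalendar, Fricain, Popov, Timotin and Troitsky \cite{CFPTT}: every
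$k$-dimensional subspace of $\real^d$ contains a vector $z$ with
$\max_i|z_i|=1$ and $z_{i_h}=(-1)^h$ for some indices
$i_1<\dots<i_k$. Restricting functions to finer and finer grids and
using compactness in finite dimension, we obtain the following
consequence.
\begin{itemize}
\item[(Z)] Every $k$-dimensional subspace of $C[0,L]$ contains a
function $u$ with $\|u\|_\infty=1$ which takes the values $\pm1$
alternately at $k$ points.
\end{itemize}

\begin{theorem}\label{t2}
Let $s\geq1$, $N\geq1$ and $0\leq a\in L^1(0,L)\setminus\{0\}$. Then
$$
\mu_N(a)\geq\mu_N(a^\#)=\nu(a^\#),
$$
with equality if and only if $a=a^\#$ a.e.
\end{theorem}

\begin{proof}
By (Z), the span of the first $N+1$ eigenfunctions contains a function
$u$ whose even extension is alternating. Since $\E(u)\leq\mu_N(a)\int
au^2$, Lemma \ref{rearr} gives $\mu_N(a)\geq\nu(a^\#)$, with equality
only if $a=a^\#$.

It remains to prove that $\mu_N(b)\leq1$ for a profile $b$ with
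$\nu(b)=1$. Take $U$ from Lemma \ref{calib} and let $\tau\in\T\cap H$.
Write
$$
bU=\sum_{j\in2\ente+1}\hat g_je^{ijx},\qquad
\tau=\sum_{|k|<N}\hat\tau_ke^{ikx/N}.
$$
The frequencies $j+k/N$ are distinct and nonzero. Hence the functions
$w=A^{-s}(bU\tau)+c$, with $\tau\in\T\cap H$ and $c\in\real$, form a
subspace of $H$ of dimension $N+1$. Pairing $k$ with $-k$ and using
the convexity of $t^{-2s}$, we get
$$
\E(w)=L\sum_{j\in2\ente+1}\sum_{|k|<N}
\frac{|\hat g_j|^2|\hat\tau_k|^2}{|j+k/N|^{2s}}
\geq\E(U)\sum_{|k|<N}|\hat\tau_k|^2=\int bU^2\tau^2.
$$
The last equality holds because $bU^2$ has period $\pi$ and the
frequencies of $\tau^2$ have modulus less than $2$. Consequently
$$
\E(w)^2=\Big(\int bU\tau w\Big)^2\leq\int bU^2\tau^2\int bw^2
\leq\E(w)\int bw^2,
$$
and the min-max principle gives $\mu_N(b)\leq1$.
\end{proof}

\begin{remark}
Let $0\leq\lambda<\lambda_N^s$ be arbitrary, and let $a\in L^1(0,L)$
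have any sign. Suppose that $A^s-a$ has at least $N+1$ nonpositive
eigenvalues. Then $\mu_N(\max\{a,\lambda\})\leq1$. By Theorem \ref{t2}
and (\ref{chain}), $\|(a-\lambda)^+\|_p$ is at least the right-hand
side of (\ref{beta1}) or (\ref{betap}), with $\lambda$ in place of
$\lambda_n^s$. The inequality is strict if $p=1$. In particular, the
case $\lambda=0$, $p=1$ gives, for $0\leq a\not\equiv0$,
$$
\mu_N(a)\int_0^La>\frac L2\Big(\frac{N\pi}L\Big)^{2s}
\Bigg(\sum_{j=1,3,5,\dots}j^{-2s}\Bigg)^{-1}.
$$
Profiles which concentrate at the points $kL/N$ show that the constant
is sharp. For $s=1$ it is Krein's constant $4N^2/L$.
\end{remark}

\begin{remark}
The number $\nu(a^\#)$ is also a lower bound for the $N$-th eigenvalue
with weight $a$, numbered from one, of the $s$-th power of the
Dirichlet Laplacian. To see this, apply (Z) with $k=N$ and use Lemma
\ref{rearr} for the odd extension. The weight $a^\#(\cdot-L/2N)$
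attains the bound, as one sees by translating $bU$ and dropping the
constant $c$ in the preceding proof. This extends the minimum
statements of \cite{Sc} (where $s=1$) and \cite{Ch} (where $N=1$ and
$s$ is an integer).
\end{remark}

We return to $N=n+1$, with $n\geq1$. The next theorem gives the best
nonresonance condition that depends only on an upper bound for the
distribution function.

\begin{theorem}\label{t3}
Let $s\geq1$ and let $d\in L^1(0,L)$ satisfy $\lambda_n^s\prec d$. The
following statements are equivalent.
\begin{enumerate}
\item $\nu(d^\#)>1$.
\item Problem (\ref{main}) has only the trivial solution for every
$a\in L^1(0,L)$ with $\lambda_n^s\prec a$ and $a^\#\leq d^\#$.
\end{enumerate}
Both hold if $\|d-\lambda_n^s\|_1\leq\beta_{1,n}$, or if
$\|d-\lambda_n^s\|_p<\beta_{p,n}$ for some $p>1$.
\end{theorem}

\begin{proof}
If $a^\#\leq d^\#$, then $\nu(a^\#)\geq\nu(d^\#)$. So (1) implies (2)
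by (\ref{nu1}). If $\nu(d^\#)\leq1$, consider the profiles
$a_t=\lambda+t(d^\#-\lambda)$. Since $\nu(a_0)=1/\lambda>1$, there is
$t\in(0,1]$ with $\nu(a_t)=1$. Then $a_t\in\Lambda_n$ by Lemma
\ref{calib}, and (2) fails. The last assertion follows from Theorem
\ref{t1}.
\end{proof}

\medskip

{\bf Final remark on nonlinear problems.}

The fixed point scheme used in \cite{CMV} and \cite{CV} for $s=1$ now
applies to
\begin{equation}\label{nonlin}
A^su=f(x,u),\quad x\in(0,L).
\end{equation}

\begin{theorem}
Let $s\geq1$ and $n\geq1$. Let $f$ and $f_u$ be Carath\'eodory
functions with $f(\cdot,0)\in L^1(0,L)$. Assume that $\alpha(x)\leq
f_u(x,u)\leq d(x)$ on $[0,L]\times\real$, where $\alpha,d\in L^1(0,L)$,
$\lambda_n^s\prec\alpha$ and $\nu(d^\#)>1$. Then (\ref{nonlin}) has
exactly one solution in $H$.
\end{theorem}

\begin{proof}
The set $\mathcal C=\{a:\alpha\leq a\leq d\}$ is weakly sequentially
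compact in $L^1$. By Theorem \ref{t3} it does not meet $\Lambda_n$. By
the Fredholm alternative, for each $a\in\mathcal C$ the equation
$A^su=au+f(\cdot,0)$ has a unique solution $u_a$. These solutions are
bounded in $C[0,L]$, and hence in $H$. Indeed, otherwise a sequence of
the functions $u_a/\|u_a\|_\infty$ would converge uniformly to a
nontrivial solution of (\ref{main}) with a potential in $\mathcal C$.

For $w\in C[0,L]$ let $a(w)=\int_0^1f_u(\cdot,tw)\,dt\in\mathcal C$.
The map $w\mapsto u_{a(w)}$ is continuous on $C[0,L]$ and has
relatively compact range. Schauder's theorem gives a fixed point, which
solves (\ref{nonlin}). The difference of two solutions solves
(\ref{main}) with a potential in $\mathcal C$, so it is zero.
\end{proof}

\end{document}
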